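\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The Mean Volume of the Brownian Convex Hull\\ from the Heights of Facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\Sph{\mathbb{S}^{n-1}}
\def\Vol{\mathrm{Vol}}
\def\Conv{\mathrm{Conv}}
\def\one{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Eldan's formulas for the expected volume and surface area of the convex hull of a Brownian motion in $\RR^n$. Consider the hull of an isotropic random walk with a geometric number of steps. By conditioning on the first step, we show that the heights of its facets, weighted by area, are distributed like the maximum of one coordinate of the walk. This gives the ratio of the expected volume to the expected surface area. Cauchy's formula relates the latter to the expected volume in dimension $n-1$, and both formulas follow by induction.
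\end{abstract}

\section{Introduction}

The convex hull of a Brownian path is a natural measure of the region explored by a diffusing particle. It is also one of the few random convex bodies whose mean volume is known in closed form in every dimension. The purpose of this note is to derive that closed form with almost no computation.

Let $B(\cdot)$ be a standard Brownian motion in $\RR^n$, started at the origin, and put
$$
K=\Conv(\{B(t);\ 0\le t\le 1\}).
$$
We write $\Vol_k$ for $k$-dimensional Hausdorff measure. In the plane, the mean perimeter of $K$ was found by Tak\'acs \cite{T} and its mean area by El Bachir \cite{Elb}. Kampf, Last and Molchanov \cite{KLM} found the means of the first two intrinsic volumes in all dimensions. The general result, which we reprove here, is the following.

\begin{theorem}[Eldan \cite{E}]\label{main}
For every $n\ge2$,
$$
\EE[\Vol_n(K)]=\Big(\frac{\pi}{2}\Big)^{n/2}\frac{1}{\Gamma(\frac n2+1)^2},
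\qquad
\EE[\Vol_{n-1}(\partial K)]=\frac{2(2\pi)^{(n-1)/2}}{\Gamma(n)}.
$$
\end{theorem}

By an observation of Th\"ale, recorded in \cite{E}, the theorem determines the means of all the intrinsic volumes $V_j(K)$.

\begin{corollary}\label{intrinsic}
For $n\ge2$ and $1\le j\le n$,
$$
\EE[V_j(K)]=\binom nj\Big(\frac\pi2\Big)^{j/2}
\frac{\Gamma(\frac{n-j}{2}+1)}{\Gamma(\frac j2+1)\,\Gamma(\frac n2+1)}.
$$
\end{corollary}

Several proofs of Theorem \ref{main} are known. Eldan computes the probability that $n$ given points of an approximating random walk span a facet. He then evaluates the mean area and height of that facet, using Gaussian determinants and the Feynman--Kac formula, and integrates over the $n$ times. Vysotsky and Zaporozhets \cite{VZ}, in the tradition of \cite{Bax,BB}, count facets combinatorially and express the mean volume for a random walk as an $n$-fold sum of expected determinants. Molchanov and Wespi \cite{MW} obtain the theorem from the asymptotics of such sums, and Bolotin and Zaporozhets \cite{BZ} have recently derived and extended the determinant formula by means of valuations. Kabluchko and Zaporozhets \cite{KZ} showed, through a theorem of Tsirelson, that Theorem \ref{main} is equivalent to Gao and Vitale's computation \cite{GV} of the intrinsic volumes of the hull of the Wiener spiral. Finally, Kabluchko \cite{K1,K2} recovers the mean volume from exact absorption probabilities.

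In the proof below we never ask which points span a facet, how likely they are to do so, or how large the facet is. Accordingly there is no combinatorial lemma, no random determinant and no $n$-fold sum or integral. We only compare the volume with the surface area. For the hull $Q$ of an isotropic walk with a geometric number of steps, a first-step equation shows that
$$
n\,\EE[\text{volume of }Q]=\EE\Big[\max_{x\in Q}x_1\Big]\cdot\EE[\text{surface area of }Q].
$$
Since surface area is an average of volumes of projections, this is a recursion in the dimension. The only explicit Brownian quantity that we need is the mean of the one-dimensional maximum.

The ingredients have precedents. The decomposition into cones over the facets is the starting point of \cite{E}, where the height of a facet is also reduced to a one-dimensional problem. Projections are used to pass between dimensions in Th\"ale's argument and in \cite{VZ}. Geometric killing and the first-step equation for the maximum of a walk are classical in fluctuation theory \cite{L,Sp}. Exponential time horizons for convex hulls appear in \cite{BZ}, and in \cite{Bol}, where mean area and mean perimeter are related in the hyperbolic plane. The step that we believe to be new is the observation that the facet heights, weighted by area, satisfy the same first-step equation as the maximum.

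Section 2 recalls three textbook facts from convexity. Section 3 contains the formula for the heights, and Section 4 deduces Theorem \ref{main} and Corollary \ref{intrinsic}. Section 5 consists of comments which are not needed for the proof.

Throughout, $\kappa_n=\pi^{n/2}/\Gamma(\frac n2+1)$ is the volume of the unit ball in $\RR^n$, $\sigma$ is the uniform probability measure on the unit sphere $\Sph$, and $e_1=(1,0,\dots,0)$. The orthogonal projection of a set $M$ onto a subspace $E$ is denoted by $M|E$.

\section{Three facts about convex sets}

Let $n\ge2$. For a non-empty compact convex set $M\subset\RR^n$ and $\theta\in\Sph$, the \emph{height} and the \emph{face} of $M$ in direction $\theta$ are
$$
h_M(\theta)=\max_{x\in M}\langle x,\theta\rangle,
\qquad
F_M(\theta)=\{x\in M;\ \langle x,\theta\rangle=h_M(\theta)\},
$$
and we put $A_M(\theta)=\Vol_{n-1}(F_M(\theta))$. The surface area $S(M)$ is $\Vol_{n-1}(\partial M)$ if $M$ has interior points. Otherwise it is $2\Vol_{n-1}(M)$, a flat set being counted on both sides. The following facts can be found in \cite[Chapters 4 and 5]{Sch}.

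\begin{enumerate}
\item[(i)] The functionals $\Vol_n$ and $S$ are monotone under inclusion and continuous in the Hausdorff metric.

\item[(ii)] Cauchy's formula holds:
\begin{equation}\label{cauchy}
S(M)=\frac{n\kappa_n}{\kappa_{n-1}}\int_{\Sph}\Vol_{n-1}(M|\theta^\perp)\,d\sigma(\theta).
\end{equation}

\item[(iii)] If $M$ is a polytope containing the origin, then $A_M(\theta)=0$ for all but finitely many $\theta$, and
\begin{equation}\label{cones}
S(M)=\sum_{\theta}A_M(\theta),
\qquad
n\Vol_n(M)=\sum_\theta A_M(\theta)\,h_M(\theta).
\end{equation}
\end{enumerate}

The last identity comes from cutting $M$ into cones with apex at the origin. Degenerate polytopes are allowed in (iii). If $\dim M=n-1$, the sums run over the two unit normals to $M$, both of height zero. If $\dim M<n-1$, all terms vanish.

\section{A formula for the heights of the facets}

In this section we prove the identity on which the theorem rests. Let $n\ge2$, and let $X_1,X_2,\dots$ be independent random vectors in $\RR^n$ with a common rotation-invariant law. Fix $0<q<1$, and let $N$ be an independent non-negative integer with $\PP(N\ge i)=q^i$ for all $i\ge0$. Define
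$$
Q=\Conv(0,\ X_1,\ X_1+X_2,\ \dots,\ X_1+\dots+X_N).
$$

\begin{lemma}\label{heights}
Assume that $s:=\EE[S(Q)]$ is finite. Then for every $a\in\RR$,
\begin{equation}\label{tail}
\EE\Big[\sum_\theta A_Q(\theta)\,\one_{\{h_Q(\theta)>a\}}\Big]=s\,\PP\big(h_Q(e_1)>a\big).
\end{equation}
Consequently,
\begin{equation}\label{ratio}
n\,\EE[\Vol_n(Q)]=\EE[h_Q(e_1)]\;\EE[S(Q)].
\end{equation}
\end{lemma}

\begin{proof}
Let $f(a)$ be the left-hand side of (\ref{tail}), and let $g(a)=\PP(h_Q(e_1)>a)$. Since $0\in Q$, all heights are non-negative. Hence $f(a)=s$ and $g(a)=1$ for $a<0$.

Now let $a\ge0$. If $N=0$ then $Q=\{0\}$, which contributes to neither $f(a)$ nor $g(a)$. Condition on the event $N\ge1$, whose probability is $q$. Then
$$
Q=\Conv\big(\{0\}\cup(X_1+Q')\big),
\qquad
Q'=\Conv(0,\ X_2,\ \dots,\ X_2+\dots+X_N).
$$
By the lack of memory of $N$, the polytope $Q'$ has the original law of $Q$, and it is independent of $X_1$. For every $\theta$ we have $h_Q(\theta)=\max\{0,\langle X_1,\theta\rangle+h_{Q'}(\theta)\}$, so
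\begin{equation}\label{step}
h_Q(\theta)>a\iff h_{Q'}(\theta)>a-\langle X_1,\theta\rangle.
\end{equation}
When (\ref{step}) holds on either side, the origin lies strictly below the supporting hyperplane of $Q$ in direction $\theta$, and so $F_Q(\theta)=X_1+F_{Q'}(\theta)$. Therefore
$$
\sum_\theta A_Q(\theta)\,\one_{\{h_Q(\theta)>a\}}
=\sum_\theta A_{Q'}(\theta)\,\one_{\{h_{Q'}(\theta)>a-\langle X_1,\theta\rangle\}}.
$$
Given $Q'$, the right-hand sum runs over a fixed finite set of directions. For each of them, $\langle X_1,\theta\rangle$ has the same law as $\xi:=\langle X_1,e_1\rangle$. We may thus replace $\langle X_1,\theta\rangle$ by $\xi$ in every term without changing the expectation. This gives the first of the equations
\begin{equation}\label{lindley}
f(a)=q\,\EE[f(a-\xi)],\qquad g(a)=q\,\EE[g(a-\xi)],\qquad a\ge0,
\end{equation}
and the second follows from (\ref{step}) with $\theta=e_1$.

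The function $D=f-sg$ is bounded, vanishes for $a<0$, and satisfies $D(a)=q\,\EE[D(a-\xi)]$ for $a\ge0$. Hence $\sup|D|\le q\sup|D|$, and $D\equiv0$. This is (\ref{tail}). Integrating it over $a\in(0,\infty)$ and using (\ref{cones}), we get (\ref{ratio}).
\end{proof}

\section{Mean volume and mean surface area}

We now apply the lemma to a Brownian motion stopped at an exponential time. The resulting hull will turn out to have the mean volume and mean surface area of the unit ball.

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be independent of $B$, with $\PP(T>t)=e^{-t/2}$. In each dimension $n\ge1$, set
$$
L=\Conv(\{B(t);\ 0\le t\le T\}),\qquad v_n=\EE[\Vol_n(L)].
$$
Brownian scaling and the definition of the Gamma function give
\begin{equation}\label{scaling}
L\overset{d}{=}\sqrt T\,K,
\qquad
\EE[T^{j/2}]=2^{j/2}\,\Gamma(\tfrac j2+1).
\end{equation}
By the reflection principle, $\EE[h_K(e_1)]=\EE|\langle B(1),e_1\rangle|=\sqrt{2/\pi}$. Since $\EE[\sqrt T]=\sqrt{\pi/2}$, it follows that
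\begin{equation}\label{one}
\EE[h_L(e_1)]=1.
\end{equation}
In particular, by symmetry, $v_1=2=\kappa_1$.

Let $n\ge2$. The set $L$ lies in a ball of radius $\max_{t\le T}|B(t)|$. By scaling, this radius has finite moments of all orders, so $\EE[S(L)]<\infty$. For $k\ge1$, consider
$$
Q_k=\Conv(\{B(i2^{-k});\ i=0,1,\dots,\lfloor 2^kT\rfloor\})\subset L.
$$
We have $\PP(\lfloor 2^kT\rfloor\ge i)=q^i$ with $q=\exp(-2^{-k-1})$, so Lemma \ref{heights} applies to $Q_k$. These polytopes increase with $k$, and they converge to $L$ in the Hausdorff metric because $B$ is continuous. By (i) and monotone convergence, we may let $k\to\infty$ in each of the three expectations in (\ref{ratio}). Together with (\ref{one}), this yields
$$
n\,v_n=\EE[S(L)].
$$
On the other hand, for fixed $\theta$, the projection $L|\theta^\perp$ is the hull of a standard Brownian motion in $\theta^\perp$, run until time $T$. Taking expectations in (\ref{cauchy}) therefore gives
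$$
\EE[S(L)]=\frac{n\kappa_n}{\kappa_{n-1}}\,v_{n-1}.
$$
Thus $v_n/\kappa_n=v_{n-1}/\kappa_{n-1}=\dots=v_1/\kappa_1=1$. In other words,
\begin{equation}\label{ball}
\EE[\Vol_n(L)]=\kappa_n,\qquad \EE[S(L)]=n\kappa_n.
\end{equation}

It remains to undo the scaling (\ref{scaling}). For the volume we obtain, for all $n\ge1$,
\begin{equation}\label{volume}
\EE[\Vol_n(K)]=\frac{\kappa_n}{2^{n/2}\,\Gamma(\frac n2+1)}
=\Big(\frac\pi2\Big)^{n/2}\frac1{\Gamma(\frac n2+1)^2}.
\end{equation}
The vectors $B(1/n),B(2/n),\dots,B(1)$ are almost surely linearly independent, so $K$ has interior points and $S(K)=\Vol_{n-1}(\partial K)$. Using $n\kappa_n=2\pi^{n/2}/\Gamma(\frac n2)$ and the duplication formula $\Gamma(\frac n2)\Gamma(\frac{n+1}2)=2^{1-n}\sqrt\pi\,\Gamma(n)$, we conclude that
\[
\EE[\Vol_{n-1}(\partial K)]=\frac{n\kappa_n}{2^{(n-1)/2}\,\Gamma(\frac{n+1}2)}
=\frac{2(2\pi)^{(n-1)/2}}{\Gamma(n)}.\qedhere
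\]
\end{proof}

For completeness we include Th\"ale's deduction of the corollary.

\begin{proof}[Proof of Corollary \ref{intrinsic}]
Kubota's formula \cite[Chapter 5]{Sch} states that $V_j(K)$ is $\binom nj\frac{\kappa_n}{\kappa_j\kappa_{n-j}}$ times the uniform average of $\Vol_j(K|E)$ over $j$-dimensional subspaces $E$. Each $K|E$ is the hull of a standard Brownian motion in $E$, so its mean volume is given by (\ref{volume}) with $j$ in place of $n$. The result follows, since
\[
\frac{\kappa_n}{\kappa_j\kappa_{n-j}}
=\frac{\Gamma(\frac j2+1)\,\Gamma(\frac{n-j}2+1)}{\Gamma(\frac n2+1)}.\qedhere
\]
\end{proof}

\section{Comments and a further question}

\subsection{Other isotropic walks}

The induction can also be carried out before passing to the limit. Suppose that the steps in Section 3 have finite moments of all orders, and put $m=\EE[h_Q(e_1)]$. A projection of the walk is a walk of the same kind, with the same $m$. Hence (\ref{ratio}) and (\ref{cauchy}) give
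\begin{equation}\label{walk}
\EE[\Vol_n(Q)]=\kappa_n m^n,\qquad \EE[S(Q)]=n\kappa_n m^{n-1}.
\end{equation}
This is the generating-function form, for isotropic walks, of the formulas in \cite{BB,VZ}.

\subsection{Sampling at Poisson times}

Let $Q$ be the hull of the origin and the values of $B$ at the points of an independent Poisson process of intensity $\alpha$ in $[0,T]$, and put $\beta=\sqrt{1+2\alpha}$. This is the setting of Section 3 with $q=1-\beta^{-2}$, and $\xi$ has density $\frac\beta2e^{-\beta|x|}$. Substitution shows that $g(a)=(1-\beta^{-1})e^{-a}$ for $a\ge0$, with $g=1$ on the negative half-line, is the bounded solution of (\ref{lindley}). So (\ref{ball}) and (\ref{walk}) give
$$
\frac{\EE[\Vol_n(Q)]}{\EE[\Vol_n(L)]}=\Big(1-\frac1{\sqrt{1+2\alpha}}\Big)^n.
$$
A fixed fraction of the mean volume is therefore captured when $\alpha$ is of order $n^2$. When weighted by $\Vol_n(L)$, the time $T$ has mean $n+2$, so this suggests about $n^3$ sample points. That agrees with a separate theorem of \cite{E} on approximation at a fixed time. We do not reprove that theorem here, nor the one in \cite{E} on the shapes of facets.

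\subsection{The second moment}

By (\ref{cones}), the square of the volume is a sum over pairs of facets. Removing the first step leaves a pair intact only when both heights are positive. The analogue of (\ref{lindley}) therefore involves pairs in which one facet passes through the origin, and the comparison argument no longer applies as it stands.

\begin{question}
Can a first-step equation for pairs of facets be used to estimate the variance of $\Vol_n(K)$?
\end{question}

\end{document}
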